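\documentclass[11pt, oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{conv}[lemma]{Convention}
\newtheorem{ex}[lemma]{Example}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Bigons and relative hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize relative hyperbolicity of geodesic metric spaces by a condition on bigons, for undistorted peripheral sets with bounded coarse intersections. This removes both the projections and the triangles from Sisto's characterization. For graphs and groups geodesic bigons suffice, which gives a relative version of Papasoglu's theorem.
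\end{abstract}

\maketitle

\section*{Introduction}

This paper shows that relative hyperbolicity can be tested on bigons. We start from a theorem of Sisto \cite{Si-proj}: a geodesic space $X$ is asymptotically tree-graded with respect to a family $\calP$ of subsets exactly when $\calP$ admits an almost-projection system and, for every $D$, the geodesic triangles whose sides spend time at most $D$ near each member of $\calP$ are $O(D)$-thin. Other criteria stated inside $X$ use fat polygons \cite{DS}, hexagons or quasi-geodesic triangles \cite{Dr}, or geodesic triangles \cite{Si-metric}. Each of them also assumes that geodesics with endpoints near a peripheral set are drawn towards it. We will need neither triangles nor such an assumption.

A \emph{rough geodesic} is a unit speed path whose length exceeds the distance between its endpoints by at most $1$. We extend it to $\mathbb R$ by making it constant before and after its domain. A \emph{bigon} is a pair of rough geodesics with the same initial point and the same final point. Write $N_r(A)$ for the closed $r$-neighborhood of $A$, and call two points \emph{$r$-related} if they are at distance at most $r$ or both lie in $N_r(P)$ for some $P\in\calP$. Consider the following properties.
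\begin{itemize}
\item[$(U)$] There is $u\geq 1$ such that any two points $x,y$ of any $P\in\calP$ are joined by a path in $N_u(P)$ of length at most $u\,d(x,y)+u$.
\item[$(BI)$] For each $r$ there is $B(r)$ such that $\diam(N_r(P)\cap N_r(Q))\leq B(r)$ for all distinct $P,Q\in\calP$.
\item[$(RB)$] There is $\delta$ such that $\alpha(t)$ and $\beta(t)$ are $\delta$-related for every bigon $(\alpha,\beta)$ and every $t$.
\end{itemize}

\begin{thm}[Bigon criterion]\label{main}
For a geodesic metric space $X$ and a family $\calP$ of non-empty subsets, the following are equivalent.
\begin{enumerate}
\item $X$ is asymptotically tree-graded with respect to $\calP$.
\item $\calP$ has an almost-projection system, say with constant $C$, and for some $K\geq0$ the bigons that are almost-transverse with constants $K$ and $D(C,K)$ are uniformly thin.
\item $(U)$, $(BI)$ and $(RB)$ hold.
\end{enumerate}
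If $X$ is a connected graph with edges of length $1$, then in $(2)$ and $(3)$ it is enough to consider geodesic bigons, with endpoints allowed inside edges.
\end{thm}

The terms in $(2)$ are recalled in Section \ref{background}, and the number $D(C,K)$ comes from Proposition \ref{projbigon}. Condition $(2)$ is Sisto's condition with bigons in place of triangles and one value of $D$ in place of a linear bound for all $D$. In condition $(3)$ the projections are gone, and the members of $\calP$ are not even assumed to be quasi-convex. None of the three parts of $(3)$ can be omitted, see Subsection \ref{examples}. The main work is the implication $(3)\Rightarrow(1)$, whose proof is self-contained.

For groups, the theorem says that $G$ is hyperbolic relative to $H_1,\dots,H_m$ if and only if these subgroups are undistorted and almost malnormal, and all but finitely many word differences of neighboring geodesics lie in finitely many sets $aH_ib$ (Corollary \ref{groups}).

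When $\calP$ is empty we recover Papasoglu's theorem that graphs with thin geodesic bigons are hyperbolic \cite{Pa}, and Pomroy's version for geodesic spaces, published in \cite{CN}. When $G$ is hyperbolic we recover Bowditch's theorem on almost malnormal quasi-convex subgroups \cite[Theorem 7.11]{Bo}. Property $(RB)$ is modeled on Hruska's relative fellow traveller property \cite{Hr}, which concerns all quasi-geodesics in a space with isolated flats. The closest sufficient condition that we know of is due to Genevois \cite[Theorem 5.2]{Ge}. It applies to cocompact CAT(0) cube complexes with convex peripheral subcomplexes, and uses flat rectangles where we use bigons.

\section{Background on relative hyperbolicity}\label{background}

\begin{defn}[\cite{DS,Dr}]
Let $Y$ be a complete geodesic space with a family of closed geodesic subsets, the \emph{pieces}. Then $Y$ is \emph{tree-graded} if
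\begin{itemize}
\item[$(T_1)$] distinct pieces have at most one common point, and
\item[$(T_2)$] every non-trivial simple geodesic triangle lies in a piece.
\end{itemize}
A geodesic space $X$ is \emph{asymptotically tree-graded} with respect to $\calP$ if each asymptotic cone of $X$ is tree-graded, the pieces being the non-empty ultralimits of sequences in $\calP$.
\end{defn}

\begin{conv}
Asymptotic cones are taken along a non-principal ultrafilter $\omega$, with scaling factors $r_n\to\infty$. The family $\calP$ is indexed, and ``distinct'' refers to the indices. Sequences in $\calP$ that differ $\omega$-almost everywhere count as distinct pieces in $(T_1)$.
\end{conv}

\begin{defn}[\cite{Si-proj}]
Maps $\pi_P\colon X\to P$, for $P\in\calP$, form an \emph{almost-projection system} with constant $C$ if the following hold for all $P\in\calP$ and $x\in X$.
\begin{itemize}
\item[$(AP1)$] $d(x,p)\geq d(x,\pi_P(x))+d(\pi_P(x),p)-C$ for all $p\in P$.
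\item[$(AP2)$] The ball of radius $d(x,P)$ about $x$ has $\pi_P$-image of diameter at most $C$.
\item[$(AP3)$] $\diam\pi_P(Q)\leq C$ for all $Q\in\calP$ other than $P$.
\end{itemize}
A path $\gamma$ is \emph{almost-transverse with constants} $K,D$ if $\diam(\gamma\cap N_K(P))\leq D$ for all $P\in\calP$. A bigon or triangle is almost-transverse if its sides are. It is \emph{$\lambda$-thin} if each side lies in the $\lambda$-neighborhood of the union of the remaining sides.
\end{defn}

We write $d_P(x,y)=d(\pi_P(x),\pi_P(y))$. We quote two results.

\begin{thm}[{\cite[Theorem 2.14, Lemma 2.13]{Si-proj}}]\label{sisto}
If $X$ is asymptotically tree-graded with respect to $\calP$, then $\calP$ has an almost-projection system. Moreover, there are $\lambda,\sigma$ such that, for $c,D\geq1$ and $K\geq\sigma c$, every $(1,c)$-quasi-geodesic triangle that is almost-transverse with constants $K,D$ is $\lambda(D+c)$-thin.
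\end{thm}

\begin{lemma}[{\cite[Remark 2.2, Lemmas 2.3 and 2.10]{Si-proj}}]\label{projfacts}
Given an almost-projection system with constant $C$, there is $C_1\geq1$, depending only on $C$, such that for all $P\in\calP$ and $x,y\in X$:
\begin{enumerate}
\item $d(x,\pi_P(x))\leq d(x,P)+C_1$ and $d_P(x,y)\leq d(x,y)+C_1$;
\item if $d_P(x,y)\geq C_1$, then every rough geodesic from $x$ to $y$ passes within $C_1$ of $\pi_P(x)$ and of $\pi_P(y)$.
\end{enumerate}
\end{lemma}

\subsection{Bigons and projections}

The next proposition cuts a bigon along its large projections.

\begin{prop}\label{projbigon}
For all $C,K\geq 0$ there is $D=D(C,K)\geq1$ with the following property. If $\calP$ has an almost-projection system with constant $C$, and the bigons that are almost-transverse with constants $K,D$ are uniformly thin, then $(U)$, $(BI)$ and $(RB)$ hold. If $X$ is a graph, the same is true with geodesic bigons in both the hypothesis and the conclusion.
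\end{prop}

\begin{proof}
Let $r>C_1$. Suppose that a rough geodesic has its endpoints at distance $r$ from $P$ and is otherwise disjoint from $N_r(P)$. By Lemma \ref{projfacts}, the projections of its endpoints are less than $C_1$ apart, so its length is at most $2r+3C_1+1$. It follows that
\begin{equation}\label{qc}
\text{rough geodesics with endpoints in $N_r(P)$ lie in $N_{2r+2C_1+1}(P)$.}
\end{equation}
This gives $(U)$. If $x,y\in N_r(P)\cap N_r(Q)$ with $P\neq Q$, then $(AP3)$ and Lemma \ref{projfacts} give $d_P(x,y)\leq C+2(r+1+C_1)$ and $d(x,y)\leq d_P(x,y)+2(r+C_1)$. This gives $(BI)$.

Suppose that a rough geodesic from $x$ to $y$ lies in $N_R(P)$ at two times $s\leq s'$ of its domain. Its length is at least $d(x,P)+d(y,P)-2R+(s'-s)$, and at most $d(x,P)+d(y,P)+2C_1+d_P(x,y)+1$. Hence
\begin{equation}\label{time}
s'-s\leq d_P(x,y)+2R+2C_1+1.
\end{equation}

Now let $(\alpha,\beta)$ be a bigon from $x$ to $y$, and put $\ell=d(x,y)$. To prove $(RB)$ it suffices to consider $t\in[0,\ell]$. Call $P$ \emph{large} if $d_P(x,y)\geq C_1$, and then set $t_P^-=d(x,P)$ and $t_P^+=\ell-d(y,P)$. By Lemma \ref{projfacts}, both sides are within $C_2=3C_1+1$ of $\pi_P(x)$ at time $t_P^-$, and within $C_2$ of $\pi_P(y)$ at time $t_P^+$. So if $t_P^-\leq t\leq t_P^+$ for some large $P$, we conclude by \eqref{qc}.

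Assume that there is no such $P$. Let $t^-$ be the supremum of $0$ and all $t_P^+<t$, and let $t^+$ be the infimum of $\ell$ and all $t_P^->t$. Then $d(\alpha(t^\pm),\beta(t^\pm))\leq2C_2$. Put $x'=\alpha(t^-)$ and $y'=\alpha(t^+)$. We claim that
\[
d_Q(x',y')<7C_1+2\quad\text{for all }Q\in\calP.
\]
Otherwise, by Lemma \ref{projfacts}, $\alpha$ lies in $N_{C_1}(Q)$ at times $s,s'\in[t^-,t^+]$ with $s'-s\geq5C_1+2$. By \eqref{time}, $Q$ is large. Also $t_Q^-\leq s+C_1<t^+$ and $t_Q^+\geq s'-C_1-1>t^-$. But either $t_Q^->t$, which forces $t_Q^-\geq t^+$, or $t_Q^+<t$, which forces $t_Q^+\leq t^-$. This proves the claim.

By the claim, Lemma \ref{projfacts}(1) and \eqref{time}, there is $D=D(C,K)\geq 1$ such that every rough geodesic whose endpoints are within $2C_2+3$ of $x'$ and $y'$, respectively, is almost-transverse with constants $K,D$. Move $x'$ to $\beta(t^-)$, and then $y'$ to $\beta(t^+)$, along geodesics, in a bounded number of steps of length at most $1/2$. Join each intermediate pair of points by a geodesic. Two consecutive geodesics form a bigon once the step is added to one of them. The first forms a bigon with $\alpha|_{[t^-,t^+]}$ and the last with $\beta|_{[t^-,t^+]}$. All these bigons are uniformly thin, so $\alpha(t)$ is within a uniform distance $H$ of a point $\beta(t')$, with $t'\in[t^-,t^+]$. Then $|t-t'|\leq H+1$, and $d(\alpha(t),\beta(t))\leq2H+1$.

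Finally, suppose that $X$ is a graph and $\alpha,\beta$ are geodesics. We may assume $t^+-t^->2$. Shorten $\alpha|_{[t^-,t^+]}$ and $\beta|_{[t^-,t^+]}$ by less than $1$ at each end, so that they join vertices, and use half-edges as steps. The barycentric subdivision is bipartite, so each step changes the distance between the two moving points by exactly $1/2$. Adding the step to the shorter of two consecutive geodesics therefore gives a geodesic bigon, and the same argument applies.
\end{proof}

\section{The bigon criterion}\label{criterion}

We first pass to a graph. Consider the following property of a connected graph $\Gamma$ with a family $\calP$ of sets of vertices.
\begin{itemize}
\item[$(F)$] There is $\delta$ such that, if two geodesics $\alpha,\beta$ start at the same vertex and end at equal or adjacent vertices, then $\alpha(s)$ and $\beta(s)$ are $\delta$-related for each integer $s$ in both domains.
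\end{itemize}

\begin{lemma}\label{reduction}
Suppose that $(X,\calP)$ satisfies $(U)$, $(BI)$ and $(RB)$, where $(RB)$ is required only for geodesic bigons if $X$ is a graph. Then there is a connected graph with a family of sets of vertices that satisfies $(U)$, $(BI)$ and $(F)$, and has the same asymptotic cones and pieces up to rescaling. If $X$ is a graph, we can use $X$ itself.
\end{lemma}

\begin{proof}
If $X$ is a graph, replace each $P$ by the set of vertices in $N_{1/2}(P)$. Two geodesics as in $(F)$ with distinct final vertices extend to a geodesic bigon. If their lengths agree we extend both to the midpoint of the edge between these vertices, and otherwise we add this edge to the shorter one.

In general, let $\Gamma$ have vertex set $X$, with edges between distinct points at distance at most $1/2$. Its metric on vertices is $\lceil2d\rceil$. Let $\alpha,\beta$ be geodesics of $\Gamma$ as in $(F)$, from $o$ to $y$ and $y'$, and suppose that $\alpha$ is the longer one, of length $h\geq1$. Replace edges by geodesics of $X$ and append $[y',y]$ to $\beta$. The two resulting paths have length at most $(h+1)/2<d(o,y)+1$, so they form a bigon. They reach $\alpha(s)$ and $\beta(s)$, respectively, at times in $[(s-1)/2,s/2]$. Thus $(RB)$ gives $(F)$.

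In both cases $(U)$, $(BI)$ and the statement about cones are immediate.
\end{proof}

\begin{conv}\label{graphconv}
Until the proof of Theorem \ref{main}, we work in a connected graph $\Gamma$ with a family $\calP$ satisfying $(BI)$ and $(F)$. Points are vertices, paths are edge paths, and intervals are intervals of integers. We take $\delta\geq1$ to be an integer, and $B$ to be non-decreasing and integer valued. We set
\[
w(r)=\max\{r,B(r+1)\},\qquad \kappa=2w(\delta).
\]
Property $(U)$ is not used before Subsection \ref{mainresult}.
\end{conv}

\subsection{Technical lemmas}

\begin{lemma}\label{persist}
Let $\alpha,\beta$ be paths defined on an interval $I$. Suppose that, for each $s\in I$, the points $\alpha(s),\beta(s)$ are $r$-related and more than $w(r)$ apart. Then $\alpha(I)\cup\beta(I)\subseteq N_r(P)$ for some $P\in\calP$.
\end{lemma}

\begin{proof}
For each $s$ there is $P_s$ with $\alpha(s),\beta(s)\in N_r(P_s)$. These two points lie in $N_{r+1}(P_s)\cap N_{r+1}(P_{s+1})$, so $P_s=P_{s+1}$ by $(BI)$.
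\end{proof}

Fix a vertex $o$. The \emph{level} of a vertex is its distance from $o$. The \emph{width} at level $s$ of two geodesics $\alpha,\beta$ starting at $o$ is $d(\alpha(s),\beta(s))$. It is at most $2s$, and it changes by at most $2$ from one level to the next. We say that $\alpha,\beta$ are \emph{$r$-related up to level $t$} if $\alpha(s),\beta(s)$ are $r$-related for all $s\leq t$. No constant below depends on $o$.

\begin{lemma}\label{compose}
Let $\alpha,\beta,\gamma$ denote geodesics starting at $o$.
\begin{enumerate}
\item For each $r$ there is $r'$ such that, if $\alpha,\beta$ and $\beta,\gamma$ are $r$-related up to level $t$, then $\alpha,\gamma$ are $r'$-related up to level $t$.
\item For each $m$ there is $r$ such that, if $\alpha,\beta$ have width at most $m$ at level $t$, then they are $r$-related up to level $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ Put $w'=w(r)+2B(r)+2$ and $r'=r+w'$, and let $s\leq t$. If one of the two pairs has width at most $w'$ at level $s$, then $\alpha(s),\gamma(s)$ are $r'$-related. Otherwise $s>B(r)+1$, and both widths exceed $w(r)$ on $I=[s-B(r)-1,s]$. Lemma \ref{persist} gives $P,Q$ with $\alpha(I)\cup\beta(I)\subseteq N_r(P)$ and $\beta(I)\cup\gamma(I)\subseteq N_r(Q)$. Since $\diam\beta(I)>B(r)$, we have $P=Q$.

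$(2)$ Join $o$ by geodesics to the vertices of a geodesic from $\alpha(t)$ to $\beta(t)$. By $(F)$ and at most $m$ applications of $(1)$, the geodesics $\alpha,\beta$ are $r$-related up to level $t-m$, with $r=r(m)$. Between levels $t-m$ and $t$ their width is at most $3m$.
\end{proof}

The proof of the next lemma uses an idea of Papasoglu \cite[Lemma 1.5]{Pa}, see also \cite{CN,GP}: two equally cheap ways of crossing from one geodesic to another produce a bigon. We need a version that accounts for all but boundedly many levels.

\begin{lemma}\label{partition}
For each integer $r\geq\delta$ there are integers $f$ and $\rho\geq r$ with the following property. Let $\alpha,\beta$ be geodesics from $o$ that are $r$-related up to level $t$ and have width greater than $\kappa$ throughout an interval $I\subseteq[0,t]$. Then $I$ can be partitioned into at most $f$ intervals $J$, each of which is a single level or satisfies $\alpha(J)\cup\beta(J)\subseteq N_\rho(P)$ for some $P\in\calP$.
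\end{lemma}

\begin{proof}
Put $W=w(r)$ and $\rho=r+W$, and call an interval \emph{good} if it is of one of the two kinds in the statement. For $J=[a,b]\subseteq I$ set
\[
e(J)=d(\alpha(a),\beta(b))-(b-a).
\]
This is a non-negative integer, because $\alpha(a)$ and $\beta(b)$ have levels $a$ and $b$. By the triangle inequality, $J'\subseteq J$ implies $e(J')\geq e(J)$. In particular the width is at least $e(J)$ throughout $J$. So $J$ is good if $e(J)>W$, by Lemma \ref{persist}.

We show that an interval $J=[a,b]$ with $e=e(J)\leq W$ splits into at most $W$ good intervals and at most two intervals on which $e(\cdot)$ is larger. The lemma then follows by descending induction, with $f=(W+1)2^{W+1}$.

Let $a_1\in J$ be least with $e([a,a_1])=e$, and let $b_1\in J$ be greatest with $e([b_1,b])=e$. If $a_1>b_1$, then $[a,a_1-1]$ and $[a_1,b]$ both have larger value and we are done. If $a_1\leq b_1$, then each of $[a,a_1-1]$ and $[b_1+1,b]$ is empty or has larger value, and it remains to treat $[a_1,b_1]$. If $b_1-a_1<e$, we split it into single levels.

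Suppose that $b_1-a_1\geq e$. We have two geodesics from $\alpha(a)$ to $\beta(b)$. One follows $\alpha$ as far as $\alpha(b_1)$ and then goes geodesically to $\beta(b)$. The other goes geodesically to $\beta(a_1)$ and then follows $\beta$. For $s\in[a_1+e,b_1]$, their positions at time $s-a$ are $\alpha(s)$ and $\beta(s-e)$. These points are $\delta$-related by $(F)$. Their levels differ by $e$, so
\[
\kappa<d(\alpha(s),\beta(s))\leq d(\alpha(s),\beta(s-e))+e\leq2\,d(\alpha(s),\beta(s-e)).
\]
Hence they are more than $w(\delta)$ apart. By Lemma \ref{persist}, some $N_\delta(P)$ contains $\alpha([a_1+e,b_1])$ and $\beta([a_1,b_1-e])$. Since $\delta+e\leq\rho$, the interval $[a_1,b_1]$ is good.
\end{proof}

\subsection{Cross-sections of a loop}

A \emph{marked loop} of length $k$ is a path $p_0,\dots,p_k$ with $p_0=p_k=o$, together with an index $m$. Let $h=d(o,p_m)\leq k/2$. For $s\in[1,h]$, let $[i_s,j_s]$ be the largest interval of indices that contains $m$ and on which $d(o,p_i)\geq s$. The vertices
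\[
a_s=p_{i_s},\qquad b_s=p_{j_s}
\]
both have level $s$. The following is the key estimate.

\begin{prop}\label{sections}
For all $\epsilon>0$ and $u\geq0$ there is $\sigma$ such that, for every marked loop of length $k$, all but at most $\epsilon k$ levels $s\in[1,h]$ satisfy:
\begin{enumerate}
\item $a_s$ and $b_s$ are $\sigma$-related.
\end{enumerate}
If some $P_0\in\calP$ is also given, then we can require in addition:
\begin{enumerate}
\setcounter{enumi}{1}
\item if $b_s\in N_u(P_0)$, then $a_s\in N_\sigma(P_0)$.
\end{enumerate}
\end{prop}

We will join $o$ to all vertices of the loop, and sweep towards $o$ while discarding redundant geodesics. Only $O(k)$ changes occur during the sweep. Hence, at most levels, $a_s$ is linked to $b_s$ through a bounded number of members of $\calP$. A choice of scale then reduces this number to at most one.

\begin{proof}
\emph{Step 1: the sweep.} Choose a geodesic $\gamma_i$ from $o$ to $p_i$ for each $i$. We define increasing lists of indices $L_h,\dots,L_1$, starting from the list whose only entry is $m$. Stage $s$, for $s=h,\dots,1$, has two parts.
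\begin{itemize}
\item Append at the two ends, one at a time and working outwards, the indices in $[i_s,j_s]$ that have not yet appeared. Let $\ell_s$ be their number.
\item As long as there are three consecutive entries $i,i',i''$ such that $d(\gamma_i(s),\gamma_{i''}(s))\leq\kappa$, delete $i'$.
\end{itemize}
The result is $L_s$. It begins with $i_s$ and ends with $j_s$.

By a \emph{pair} or \emph{triple} of a list we mean two or three consecutive entries. Once created, it persists until one of its entries is deleted. So the levels $s$ for which it belongs to $L_s$ form an interval, its \emph{lifetime}. Appending an index creates at most one triple, and deleting an index creates at most two. Thus at most $3k$ triples ever occur. Moreover,
\begin{equation}\label{witness}
\parbox{0.8\textwidth}{if a pair $i,i'$ is created at stage $q$, then $\gamma_i,\gamma_{i'}$ have width at most $\kappa$ at some level $t\in[q,q+\ell_q]$.}
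\end{equation}
Indeed, for a pair created by a deletion take $t=q$. For a pair created by appending we have $i'=i+1$, and we take $t$ to be the smaller of the levels of $p_i,p_{i+1}$. The width there is at most $2\leq\kappa$. Also $t\leq q+\ell_q$, since the appended index is within $\ell_q$ of $i_q$ or $j_q$.

By \eqref{witness} and Lemma \ref{compose} there is an integer $r\geq\delta$, independent of the loop, with the following properties. The geodesics of a pair created at stage $q$ are $r$-related up to level $q$. The two outer geodesics of a triple of $L_s$ are $r$-related up to level $s$.

The outer geodesics of a triple have width greater than $\kappa$ throughout its lifetime. Apply Lemma \ref{partition} to them, with constants $f,\rho$, and call the resulting intervals the \emph{cells} of the triple. There are at most $3fk$ cells in all, counted separately for different triples. Let $E(s)$ be $\ell_s$ plus the number of cells with an endpoint at $s$. For an integer $\Theta\geq1$ put $E_\Theta(s)=\sum_{|s'-s|\leq\Theta}E(s')$, where $s'$ ranges in $[1,h]$. With $c=6f+1$ we have
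\begin{equation}\label{events}
\sum_{s=1}^hE_\Theta(s)\leq(2\Theta+1)ck.
\end{equation}
Call a triple of $L_s$ \emph{$\Theta$-stable} at $s$ if one of its cells contains $[s-\Theta,s+\Theta]$. At most $E_\Theta(s)$ triples of $L_s$ fail to be $\Theta$-stable at $s$.

\medskip
\emph{Step 2: labels.} Let $\Theta_1=B(\rho)+1$. Say that an entry $i$ of $L_s$ has \emph{label} $P$ at level $s$ if $s\geq\Theta_1$ and $\gamma_i([s-\Theta_1,s])\subseteq N_\rho(P)$. By $(BI)$, an entry has at most one label at each level. Let $\calS_s$ be the set of labels that occur at level $s$.

The outer entries of a $\Theta_1$-stable triple have a common label. Reading $L_s$ from left to right, a new label can therefore appear only in the first two positions, or at the last entry of a triple that is not $\Theta_1$-stable. So $|\calS_s|\leq2+E_{\Theta_1}(s)$, and
\begin{equation}\label{labels}
\sum_{s=1}^h|\calS_s|\leq Ak,\qquad\text{where }A=1+(2\Theta_1+1)c.
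\end{equation}
A \emph{run} of $P$ is a maximal interval of levels $s$ with $P\in\calS_s$, and its \emph{size} is its number of levels. We keep runs of different members of $\calP$ distinct. By \eqref{labels}, the sizes of all runs add up to at most $Ak$.

\medskip
\emph{Step 3: crossing one level.} For $\Theta\geq\Theta_1$ and $\Lambda\geq0$ put
\[
V=w(r)+\kappa+2\Theta+2\Lambda,\qquad R(\Theta,\Lambda)=(2\Lambda+1)V.
\]
Suppose that $E_\Theta(s)\leq\Lambda$. We claim that one can get from $a_s$ to $b_s$ by a sequence of jumps between vertices of level $s$, of the following two kinds.
\begin{itemize}
\item A \emph{peripheral} jump has both ends in $N_\rho(P)$, for some $P$ that has a run through $s$ of size greater than $\Theta$.
\item The other jumps have total length at most $R(\Theta,\Lambda)$.
\end{itemize}
We use the vertices $\gamma_i(s)$ with $i\in L_s$, and advance through $L_s$ two entries at a time. If the triple being crossed is $\Theta$-stable, then its outer entries have one and the same label at all levels in $[s,s+\Theta]$, and we cross it by one peripheral jump. We cross any other triple by two jumps, one for each of its pairs. One more pair may be left at the end. In all, at most $2\Lambda+1$ pairs are used.

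It remains to check that a pair of $L_s$ of width greater than $V$ at level $s$ gives a peripheral jump. Suppose that it was created at stage $q\geq s$. If $q\leq s+\Theta$, then $\ell_q\leq\Lambda$, and \eqref{witness} bounds its width at level $s$ by $\kappa+2\Theta+2\Lambda$, a contradiction. So $q>s+\Theta$, and the lifetime of the pair contains $[s,s+\Theta]$. Furthermore $s>\Theta$, and the width exceeds $w(r)$ on $[s-\Theta,s+\Theta]$. By Lemma \ref{persist}, both geodesics stay in a single $N_r(P)$ over this interval. Hence both entries have label $P$ at all levels in $[s,s+\Theta]$. This proves the claim.

\medskip
\emph{Step 4: choice of scale.} Put $\eta=\epsilon/4$ and $M=A/\eta$. Starting from $\Theta_1$, define recursively
\[
\Lambda_j=(2\Theta_j+1)c/\eta,\qquad \sigma_j=R(\Theta_j,\Lambda_j)+\rho+u,
\]
and choose an integer $\Theta_{j+1}>\Theta_j$ with
\begin{equation}\label{gap}
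\Theta_{j+1}\geq(M+1)A\,(B(\sigma_j)+1)/\eta.
\end{equation}
These numbers do not depend on the loop. Let $\sigma$ be the largest $\sigma_j$ with $j\leq\lceil M\rceil$.

By \eqref{labels}, there is $j\leq\lceil M\rceil$ such that the runs with size in $(\Theta_j,\Theta_{j+1}]$ have total size at most $\eta k$. Fix such a $j$. Discard the levels in these runs, the levels with $|\calS_s|>M$, and the levels with $E_{\Theta_j}(s)>\Lambda_j$. By \eqref{labels} and \eqref{events}, we have discarded at most $3\eta k$ levels. Call the others \emph{regular}.

Call a run \emph{long} if its size exceeds $\Theta_{j+1}$. The number $N$ of long runs is at most $Ak/\Theta_{j+1}$. If two long runs share a regular level, then they share the lowest regular level of one of them, namely of the one whose lower endpoint is higher. At most $M$ runs pass through a regular level. So at most $MN$ pairs of long runs share a regular level.

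Call distinct $P,Q\in\calP$ \emph{linked} if they have long runs sharing a regular level, or if one of them is $P_0$ and the other has a long run. There are at most $(M+1)N$ linked pairs. For each of them, $N_{\sigma_j}(P)\cap N_{\sigma_j}(Q)$ contains vertices of at most $B(\sigma_j)+1$ different levels. Discard all these levels too. By \eqref{gap}, there are at most $\eta k$ of them.

Let $s$ be a level that has not been discarded, and apply Step 3 with $\Theta_j$ and $\Lambda_j$. If there is no peripheral jump, then $d(a_s,b_s)\leq\sigma_j-u$, and both conclusions hold. Otherwise, as $s$ is regular, the runs through $s$ associated to the peripheral jumps are long. If two successive peripheral jumps use $P$ and $Q$, then the final vertex of the first lies in $N_{\sigma_j}(P)\cap N_{\sigma_j}(Q)$ and has level $s$. This forces $P=Q$. So all peripheral jumps use the same $P$, and $a_s,b_s\in N_{\sigma_j}(P)$. Finally, if $b_s\in N_u(P_0)$, then $b_s\in N_{\sigma_j}(P)\cap N_{\sigma_j}(P_0)$, which forces $P=P_0$.
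\end{proof}

\subsection{Main result}\label{mainresult}

From now on we also assume $(U)$. We first recover property $(\alpha_2)$ of \cite{DS}, together with quasi-convexity.

\begin{lemma}\label{alpha2}
There is an integer $\mu\geq1$ such that the following hold for each $P\in\calP$ and each geodesic $\gamma$, with endpoints $x,y$.
\begin{enumerate}
\item If $d(x,P),d(y,P)\leq d(x,y)/3$, then $\gamma$ meets $N_\mu(P)$.
\item If $x,y\in P$, then $\gamma\subseteq N_{5\mu}(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ Let $\mu\geq\max\{4,\sigma\}$, with $\sigma$ given by Proposition \ref{sections} for $u$ and $\epsilon=1/(20u)$. We may assume $\ell=d(x,y)\geq12$. Let $x',y'\in P$ be closest to $x,y$. Form a loop based at $o=x$ and marked at $y$, by concatenating $\gamma$, a geodesic $[y,y']$, a path in $N_u(P)$ from $y'$ to $x'$ given by $(U)$, and a geodesic $[x',x]$. Its length is at most $5\ell/3+5u\ell/3+u\leq4u\ell$.

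For $\ell/3<s<2\ell/3$ we have $a_s=\gamma(s)$. We also have $b_s\in N_u(P)$, because $[y,y']$ and $[x',x]$ contain no vertex of level $s$. There are at least $\ell/4$ such levels, and at most $\ell/5$ levels are exceptional in Proposition \ref{sections} with $P_0=P$. So some $\gamma(s)$ lies in $N_\sigma(P)$.

$(2)$ A maximal subgeodesic of $\gamma$ outside $N_\mu(P)$ has its endpoints at distance $\mu+1$ from $P$. By $(1)$, its length is less than $3(\mu+1)$.
\end{proof}

Fix an asymptotic cone $Y$ of $\Gamma$. It is complete and geodesic. Its pieces are closed, and they are geodesic by Lemma \ref{alpha2}(2).

\begin{lemma}\label{rung}
Let $P=\lim_\omega P_n$ and $Q=\lim_\omega Q_n$ be pieces. Suppose that there are distinct $x,y\in P$ with $d(x,Q),d(y,Q)<d(x,y)/10$. Then $P_n=Q_n$ for $\omega$-almost every $n$.
\end{lemma}

\begin{proof}
Represent $x,y$ by $x_n,y_n\in P_n$ and put $\ell_n=d(x_n,y_n)$. The following holds for almost every $n$. A geodesic $[x_n,y_n]$ lies in $N_{5\mu}(P_n)$, has its endpoints within $\ell_n/10$ of $Q_n$, and so contains a vertex $z\in N_\mu(Q_n)$. By symmetry assume $d(z,y_n)\geq\ell_n/2$. Let $z'\in[z,y_n]$ be at distance $B(5\mu)+1$ from $z$. As $\lim_\omega\ell_n=\infty$, Lemma \ref{alpha2}(1) applies to $[z',y_n]$ and gives a vertex $z''\in N_\mu(Q_n)$ on it. Now $z,z''\in N_{5\mu}(P_n)\cap N_{5\mu}(Q_n)$ and $d(z,z'')>B(5\mu)$, so $P_n=Q_n$.
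\end{proof}

\begin{thm}\label{graphthm}
A connected graph is asymptotically tree-graded with respect to any family of non-empty sets of vertices that satisfies $(U)$, $(BI)$ and $(F)$.
\end{thm}

\begin{proof}
Property $(T_1)$ for $Y$ follows from Lemma \ref{rung}. Let $\Delta$ be a non-trivial simple geodesic triangle in $Y$. We show that every $o\in\Delta$ has a neighborhood in $\Delta$ that lies in a piece. This implies $(T_2)$, because $\Delta$ is connected and, by $(T_1)$, two overlapping open arcs determine the same piece.

Parametrize $\Delta$ by arc length as $c\colon[0,L]\to Y$, with $c(0)=c(L)=o$. (In this proof parameters are real.) Since $\Delta$ is simple and has geodesic sides, there is $s_0\in(0,L/2)$ such that
\begin{align*}
d(o,c(\tau))=d(o,c(L-\tau))&=\tau&&\text{for }0\leq\tau\leq s_0,\\
d(o,c(\tau))&\geq s_0&&\text{for }s_0\leq\tau\leq L-s_0.
\end{align*}
Fix $s\in(0,s_0)$ and consider the distinct points $x=c(s)$ and $y=c(L-s)$. Let $\theta=L/N$, where $N$ is an even integer so large that $s+2\theta<s_0$ and $\theta<d(x,y)/100$.

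Represent each point $c(i\theta)$ by a sequence of vertices, using the same sequence for $i=0$ and $i=N$, and join consecutive representatives by geodesics. This gives loops in $\Gamma$, based at the representative of $o$, of length at most $(L+1)r_n$ for almost every $n$. Mark them at the representative of $c(L/2)$. Apply Proposition \ref{sections} with $\epsilon=\theta/(2L+2)$. At most $\theta r_n/2$ levels are exceptional. So for almost every $n$ there is a level $t_n\in[sr_n,(s+\theta)r_n]$ such that the vertices $a_{t_n},b_{t_n}$ of the $n$-th loop are $\sigma$-related, with $\sigma$ independent of $n$.

Let $a,b\in Y$ be the ultralimits of these vertices. We have $d(o,a)\in[s,s+\theta]$, and $a$ is within $\theta$ of some $c(\tau)$ with $\tau\leq L/2$. Then $d(o,c(\tau))\leq s+2\theta<s_0$, so $\tau=d(o,c(\tau))$ and $|\tau-s|\leq2\theta$. Hence $d(a,x)\leq3\theta$. In the same way $d(b,y)\leq3\theta$. In particular $a\neq b$. So for almost every $n$ the vertices $a_{t_n},b_{t_n}$ are more than $\sigma$ apart, and lie in $N_\sigma(P_n)$ for some $P_n\in\calP$. Thus $a$ and $b$ lie in a common piece.

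By Lemma \ref{rung}, this piece does not depend on $\theta$. Call it $P_s$. Letting $\theta\to0$ shows that $P_s$ contains $c(s)$ and $c(L-s)$. By Lemma \ref{rung} again, $P_s$ is locally constant in $s$, hence constant on $(0,s_0)$. Being closed, it contains a neighborhood of $o$ in $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $(1)\Rightarrow(2)$, view a bigon as a $(1,1)$-quasi-geodesic triangle with a constant side and apply Theorem \ref{sisto}. The implication $(2)\Rightarrow(3)$ is Proposition \ref{projbigon}, and $(3)\Rightarrow(1)$ follows from Lemma \ref{reduction} and Theorem \ref{graphthm}. For graphs, the last two implications were also proved with geodesic bigons, which gives the final assertion.
\end{proof}

\section{Word differences}

Let $G$ be a group with a finite generating set, and let $H_1,\dots,H_m$ be finitely generated subgroups. Then $G$ is hyperbolic relative to the $H_i$ exactly when its Cayley graph is asymptotically tree-graded with respect to their left cosets \cite[Theorem 1.11]{DS}. The $H_i$ form an \emph{almost malnormal} family if $gH_ig^{-1}\cap H_j$ is finite unless $i=j$ and $g\in H_i$. A \emph{word difference} is an element $\alpha(s)^{-1}\beta(s)$, where $\alpha,\beta$ are geodesics in the Cayley graph from $1$ to equal or adjacent vertices and $s$ is an integer in both domains. Papasoglu's theorem states that $G$ is hyperbolic if there are only finitely many word differences.

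\begin{cor}\label{groups}
The group $G$ is hyperbolic relative to $H_1,\dots,H_m$ if and only if the following hold.
\begin{enumerate}
\item Each $H_i$ is undistorted in $G$.
\item The $H_i$ form an almost malnormal family.
\item All but finitely many word differences lie in a finite union of sets $aH_ib$, with $a,b\in G$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{main}, Lemma \ref{reduction} and Theorem \ref{graphthm}, relative hyperbolicity is equivalent to $(U)$, $(BI)$ and $(F)$ for the family of left cosets. We compare these with the three conditions.

An edge path in $N_u(H_i)$ between elements of $H_i$ can be rewritten as a word of comparable length in the finitely many elements of $H_i$ of length at most $2u+1$. Conversely, a word in a finite generating set of $H_i$ gives a path of comparable length near $H_i$. So $(U)$ is equivalent to $(1)$.

Since $gH_ig^{-1}\cap H_j\subseteq N_{|g|}(gH_i)\cap H_j$, property $(BI)$ implies $(2)$. Conversely, assume $(2)$ and let $z,z'\in N_r(P)\cap N_r(Q)$, with $P\neq Q$. After translating, $z=1$. Then $P=aH_i$, $Q=bH_j$ and $z'\in aH_ia'\cap bH_jb'$ for some $a,a',b,b'$ of length at most $r$. This intersection is a coset of the finite group $aH_ia^{-1}\cap bH_jb^{-1}$. There are finitely many such sets, so $|z'|$ is bounded in terms of $r$.

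Finally, $g$ and $g'$ are $\delta$-related exactly when $g^{-1}g'$ has length at most $\delta$ or lies in some $aH_ib$ with $|a|,|b|\leq\delta$. So $(F)$ is equivalent to $(3)$.
\end{proof}

\subsection{Sharpness of the hypotheses}\label{examples}

\begin{ex}[Undistortion]
Let $\calP$ consist of one horocycle in the hyperbolic plane. Then $(BI)$ and $(RB)$ hold. But $(U)$ fails, so the plane is not asymptotically tree-graded with respect to $\calP$.
\end{ex}

\begin{ex}[Bounded intersections]
In $\mathbb Z^2$ with its standard generators, consider the undistorted subgroups generated by $(1,1)$ and by $(1,-1)$. Two geodesics from the origin to equal or adjacent vertices lie in a common closed quadrant. The vertices of a given level in a quadrant lie in a single coset of one of the two subgroups. So conditions $(1)$ and $(3)$ of Corollary \ref{groups} hold, while $(2)$ fails.
\end{ex}

\begin{ex}[Transverse bigons are not enough]
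For each $n\geq1$, attach a cycle of length $10n$ to the $n$-th vertex of a ray, and cut it into ten arcs of length $n$. Let $\calP$ consist of all these arcs. They are convex, and $(BI)$ holds with $B(r)=4r$.

Suppose that a point on one side of a geodesic triangle is not on the other two sides. Then it lies on a cycle that the triangle covers. Some side covers a third of this cycle, and hence contains one of its ten arcs. It follows that geodesic triangles that are almost-transverse with constants $K,D$ are $5D$-thin. Nevertheless $(RB)$ fails, for the bigons that join antipodal points of the cycles.

So the projections cannot simply be deleted from Sisto's criterion, or from condition $(2)$ of Theorem \ref{main}, even in the presence of $(U)$ and $(BI)$. Moreover, the sides of a geodesic bigon in this graph stay uniformly close once $\calP$ is coned off. Thus it is essential in $(RB)$ that both points are near the \emph{same} member of $\calP$.
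\end{ex}

\begin{ex}[The class of bigons]
Rescaling shows that the number $1$ in the definition of a rough geodesic can be replaced by any positive number. It cannot be replaced by $0$, as the Euclidean plane with $\calP=\emptyset$ shows. For graphs, endpoints inside edges cannot be excluded: a ray with longer and longer odd cycles attached has unique geodesics between vertices, but is not hyperbolic.
\end{ex}

\begin{thebibliography}{99}

\bibitem[Bo]{Bo} B.~H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250016.

\bibitem[CN]{CN} I.~Chatterji and G.~A. Niblo, \emph{A characterization of hyperbolic spaces}, Groups Geom. Dyn. \textbf{1} (2007), 281--299.

\bibitem[Dr]{Dr} C.~Dru\c{t}u, \emph{Relatively hyperbolic groups: geometry and quasi-isometric invariance}, Comment. Math. Helv. \textbf{84} (2009), 503--546.

\bibitem[DS]{DS} C.~Dru\c{t}u and M.~Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, with an appendix by D.~Osin and M.~Sapir, Topology \textbf{44} (2005), 959--1058.

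\bibitem[Ge]{Ge} A.~Genevois, \emph{Hyperbolicities in CAT(0) cube complexes}, arXiv:1709.08843.

\bibitem[GP]{GP} V.~Gerasimov and L.~Potyagailo, \emph{Integral criteria of hyperbolicity for graphs and groups}, arXiv:2212.13199.

\bibitem[Hr]{Hr} G.~C. Hruska, \emph{Geometric invariants of spaces with isolated flats}, Topology \textbf{44} (2005), 441--458.

\bibitem[Pa]{Pa} P.~Papasoglu, \emph{Strongly geodesically automatic groups are hyperbolic}, Invent. Math. \textbf{121} (1995), 323--334.

\bibitem[Si1]{Si-proj} A.~Sisto, \emph{Projections and relative hyperbolicity}, Enseign. Math. (2) \textbf{59} (2013), 165--181; arXiv:1010.4552.

\bibitem[Si2]{Si-metric} A.~Sisto, \emph{On metric relative hyperbolicity}, arXiv:1210.8081.

\end{thebibliography}

\end{document}
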